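\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\title{A Short Proof of the Reconfigurations\\ Analogue of Brooks' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with $n$ vertices and maximum degree $\Delta\geq 3$. A colouring of $G$ is frozen if no single vertex can change its colour. Feghali, Johnson and Paulusma proved that any two $(\Delta+1)$-colourings of $G$ that are not frozen can be transformed into one another by $O(n^2)$ such changes. We give a short proof of this theorem, and of the analogue of Brooks' Theorem from which they derived it. The proof consists of four brief lemmas and one distinction into two cases. It gives the bound $14n^2$ for every $\Delta\geq 3$, and the only result it quotes is Brooks' Theorem itself.
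\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices and maximum degree~$\Delta$. A \emph{$k$-colouring} of $G$ assigns a colour from $\{1,\ldots,k\}$ to each vertex so that adjacent vertices receive different colours. Not every colour need be used, so a $\Delta$-colouring is also a $k$-colouring for each $k>\Delta$. Brooks' Theorem~\cite{Brooks} says that a connected graph that is neither complete nor an odd cycle has a $\Delta$-colouring.

A \emph{recolouring} changes the colour of one vertex in such a way that the result is again a $k$-colouring. The \emph{reconfiguration graph} $R_k(G)$ has a vertex for each $k$-colouring of $G$ and an edge for each pair of colourings that are one recolouring apart. We write $d_k(\alpha,\beta)$ for the distance between $\alpha$ and $\beta$ in $R_k(G)$. A colouring is \emph{frozen} if it is an isolated vertex of $R_k(G)$.

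\subsection{Existing Results}

Feghali, Johnson and Paulusma~\cite{FJP} proved that if $G$ is connected and $\Delta\geq 3$, then the colourings in $R_{\Delta+1}(G)$ that are not frozen lie in a single component, of diameter $O(n^2)$. They first showed, by a long case analysis, that every such colouring is within distance $O(n^2)$ of some $\Delta$-colouring; this is their analogue of Brooks' Theorem. They then joined any two $\Delta$-colourings by induction on~$\Delta$, using a partition theorem of Matamala~\cite{Matamala}. Bonamy et al.~\cite{BDFJP} made the result algorithmic.

We know of two other proofs, each of a stronger statement. Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR} obtained the bound $O(\Delta^{c\Delta}n)$, for a constant~$c$, by a considerably more involved argument. Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang~\cite{CCCHK} extended the theorem to list colourings in which each vertex $v$ has a list of at least $\deg(v)+1$ colours.

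The latter work is the closest to ours. Its authors point out that their proof can be streamlined for ordinary colourings, and this is the simplest earlier proof that we are aware of. It rests on a Key Lemma, proved through three further lemmas, which says that one vertex with an additional colour in its list makes the reconfiguration graph connected with quadratic diameter. For a $2$-connected regular graph, they follow Lov\'asz's proof of Brooks' Theorem~\cite{Lovasz} and recolour each of the two given colourings until some vertex has two neighbours that are coloured alike and whose removal leaves the graph connected. A transfer argument then passes from one such pair to the other. Cut vertices need two further claims from their proof of the general theorem.

\subsection{Our Results}

We first prove the analogue of Brooks' Theorem, in a form that allows the $\Delta$-colouring to be prescribed.

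\begin{theorem}\label{t-brooks}
Suppose that $G$ is connected and is neither complete nor an odd cycle. Let $k\geq\Delta+1$, with $k\geq 4$ if $G$ is a cycle. Then $d_k(\alpha,\gamma)\leq 7n^2$ for every $k$-colouring $\alpha$ that is not frozen and every $\Delta$-colouring $\gamma$.
\end{theorem}

The proof is in Section~\ref{s-brooks}. Because $\gamma$ is arbitrary, the main theorem of~\cite{FJP} follows at once, as we note in Section~\ref{s-main}.

\begin{theorem}\label{t-main}
Suppose that $G$ is connected and $\Delta\geq 3$. Then any two $(\Delta+1)$-colourings $\alpha$ and $\beta$ of $G$ that are not frozen satisfy $d_{\Delta+1}(\alpha,\beta)\leq 14n^2$.
\end{theorem}

From~\cite{FJP} we keep the plan of passing through a $\Delta$-colouring. From~\cite{CCCHK,Lovasz} we take the idea of holding fixed two vertices that are coloured alike and have a common neighbour. Our Lemma~\ref{l-path} is known~\cite{BFHR,CCCHK}, and Lemma~\ref{l-sweep} is a variant of the Key Lemma of~\cite{CCCHK}, which we prove from scratch. The savings are as follows.
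\begin{itemize}
\item In Lemma~\ref{l-sweep} we remove a colour from the neighbours of a vertex in order of decreasing distance from a root. The colour then cannot reappear, so there are no cases to consider.
\item The target $\gamma$ leaves a colour unused, and this colour can be put on any non-adjacent pair of vertices (Lemma~\ref{l-finish}). This replaces both the transfer argument of~\cite{CCCHK} and the induction and partition theorem in~\cite{FJP}.
\item If $G$ is $2$-connected and the first pair we find disconnects $G$, then a single exchange produces a pair that does not.
\item If $G$ has a cut vertex, then a count shows that each side of it always contains a vertex that can be recoloured (Lemma~\ref{l-cut}). So Lemma~\ref{l-sweep} serves for this case too.
\end{itemize}

Theorem~\ref{t-brooks} leaves out $3$-colourings of even cycles. These are not excluded from the statement of~\cite[Theorem~1]{FJP}, but that statement is false for them; the error does not affect Theorem~\ref{t-main}. To say what is true, we use the weights of Cereceda, van den Heuvel and Johnson~\cite{CHJ}. Given a $3$-colouring $\alpha$ of a cycle, orient the cycle and give each arc $uv$ the weight in $\{-1,1\}$ that is congruent to $\alpha(v)-\alpha(u)$ modulo~$3$. The \emph{weight} of $\alpha$ is the sum of the weights of the arcs. For completeness, we prove the following in Section~\ref{s-cycle}.

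\begin{theorem}\label{t-cycle}
A $3$-colouring of an even cycle is joined to a $2$-colouring in the reconfiguration graph if and only if its weight is $0$. In that case $n^2$ recolourings suffice.
\end{theorem}

For example, the colouring $1,2,3,1,2,3,1,2$ of the $8$-cycle is not frozen, since its last vertex can be recoloured, but it has weight~$6$.

\subsection{Further Work and Open Problems}

We do not recover the list version in~\cite{CCCHK}, as Lemmas~\ref{l-finish} and~\ref{l-cut} rely on all vertices having the same colours available. It would be interesting to have an equally short proof of that version. Nor do we recover the bound in~\cite{BFHR}, which is linear for fixed~$\Delta$. The authors of~\cite{BFHR} ask whether a linear bound holds with a constant that does not depend on~$\Delta$.

\section{The Proof of Theorem~\ref{t-brooks}}\label{s-brooks}

In this section $G$ is connected, $\Delta\geq 1$ and $k\geq\Delta+1$, and a colouring is a $k$-colouring. As in~\cite{FJP}, we call a vertex \emph{free} if it can be recoloured and \emph{locked} otherwise. If $v$ is locked, then all $k$ colours appear on $v$ and its neighbours. So $k=\Delta+1$, the degree of $v$ is $\Delta$, and each colour appears there exactly once. In particular, a vertex with two neighbours coloured alike is free. A vertex that has just been recoloured is also free, since it can return to its old colour.

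\begin{lemma}\label{l-path}
Let $P$ be a path from a vertex $u$ to a free vertex, and let $\ell$ be the number of locked vertices on $P$. Then the colour of $u$ can be changed by at most $\ell+1$ recolourings, all of vertices on $P$.
\end{lemma}

\begin{proof}
Recolour the free vertex $w$ that is nearest to $u$ along $P$. If $w\neq u$, then the vertex before $w$ was locked, so the old colour of $w$ now appears neither on that vertex nor on its neighbours, and it has become free. Thus the first free vertex of $P$ has moved closer to $u$. Repeat until $u$ is recoloured.
\qed
\end{proof}

The next lemma shows that a permanent supply of free vertices lets us recolour at will. We need it with $S=\{r\}$, and once with $S$ equal to one side of a cut vertex $r$ together with~$r$. The idea of changing a colour without disturbing the vertices on one side of it in an ordering is also used for degenerate graphs in~\cite{FJP}.

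\begin{lemma}\label{l-sweep}
Let $X$ be a set of at most two vertices, let $H$ be a component of $G-X$, and let $\alpha$ and $\beta$ be colourings of $G$ that agree outside $H$. Let $r\in S\subseteq V(H)$, and suppose that
\begin{itemize}
\item[(i)] no edge joins $S\setminus\{r\}$ to $V(H)\setminus S$, and
\item[(ii)] $S$ contains a free vertex in every colouring that agrees with $\alpha$ on $X$.
\end{itemize}
Then at most $3n^2$ recolourings turn $\alpha$ into a colouring that agrees with $\beta$ outside~$S$. If $S=\{r\}$, then $d_k(\alpha,\beta)\leq 3n^2$.
\end{lemma}

\begin{proof}
We recolour only vertices of $H$, so by (ii) there is always a free vertex in~$S$. List $r$ and the vertices of $V(H)\setminus S$ as $v_1=r,v_2,\ldots,v_m$, in order of non-decreasing distance from $r$ in $H$.

\smallskip
\noindent
\textbf{Claim:} At any time, the colour of $v_j$ can be changed by at most $3n/\Delta+3$ recolourings that do not involve $v_{j+1},\ldots,v_m$.
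\smallskip

\noindent
Apply Lemma~\ref{l-path} to a shortest path $P$ in $H$ from $v_j$ to a free vertex of~$S$. By~(i), $P$ follows a shortest path from $v_j$ to $r$ and then stays in $S$, so it avoids $v_{j+1},\ldots,v_m$. Each of the $\ell$ locked vertices on $P$ has $\Delta$ neighbours, all in $V(H)\cup X$. A vertex of $H$ has at most three neighbours on the shortest path~$P$, and a vertex of $X$ has at most $\Delta$. Hence $\ell\Delta\leq 3n+2\Delta$, and the claim follows.

\smallskip
Now, for $i=m,m-1,\ldots,2$ in turn, we give $v_i$ the colour $\beta(v_i)$ as follows. For $j=i-1,i-2,\ldots,1$ in turn, if $v_j$ is a neighbour of $v_i$ that currently has colour $\beta(v_i)$, change its colour using the claim. This does not disturb any vertex of larger index, so at the end no neighbour $v_j$ with $j<i$ has colour $\beta(v_i)$. By~(i), every other neighbour of $v_i$ lies in $X\cup\{v_{i+1},\ldots,v_m\}$, where the colouring already agrees with $\beta$. So $v_i$ can be given the colour $\beta(v_i)$, and it keeps it. If $S=\{r\}$, we finish by giving $r$ the colour $\beta(r)$.

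The claim is used at most once for each edge, and $\Delta\leq n-1$. So the number of recolourings is at most $\frac{\Delta n}{2}\left(\frac{3n}{\Delta}+3\right)+n\leq 3n^2$.
\qed
\end{proof}

For a $\Delta$-colouring $\gamma$ and a colour $c\leq\Delta+1$, let $\gamma_c$ be obtained from $\gamma$ by giving colour $\Delta+1$ to every vertex coloured $c$; thus $\gamma_{\Delta+1}=\gamma$. Then $\gamma_c$ is a colouring that does not use $c$, and $d_k(\gamma_c,\gamma)\leq n$.

\begin{lemma}\label{l-finish}
Let $\gamma$ be a $\Delta$-colouring. Suppose that a colouring $\alpha$ gives the same colour $c\leq\Delta+1$ to two neighbours $x$ and $y$ of a vertex $v$, and that $\alpha$ agrees with $\gamma_c$ on every component of $G-\{x,y\}$ not containing $v$. Then $d_k(\alpha,\gamma)\leq 3n^2+n+2$.
\end{lemma}

\begin{proof}
As $x$ and $y$ are not adjacent and $\gamma_c$ does not use $c$, we obtain a colouring $\beta$ from $\gamma_c$ by recolouring $x$ and $y$ with $c$. It agrees with $\alpha$ outside the component of $G-\{x,y\}$ that contains $v$. The vertex $v$ is free whenever $x$ and $y$ are coloured alike, so Lemma~\ref{l-sweep} with $X=\{x,y\}$ and $S=\{v\}$ gives $d_k(\alpha,\beta)\leq 3n^2$. Finally, $d_k(\beta,\gamma)\leq 2+n$.
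\qed
\end{proof}

Our last lemma refines the observation in~\cite{FJP} that the colour classes of a frozen $(\Delta+1)$-colouring have equal size.

\begin{lemma}\label{l-cut}
Let $z$ be a cut vertex of $G$, and let $K$ be the vertex set of a component of $G-z$. Then $K$ contains a free vertex in every colouring of $G$.
\end{lemma}

\begin{proof}
Suppose that every vertex of $K$ is locked, and so has exactly one neighbour of each colour other than its own. Let $K_c$ be the set of vertices of $K$ coloured~$c$, and let $h$ be the colour of $z$. As $z$ has at least one and at most $\Delta-1$ neighbours in $K$, there are colours $i,j\neq h$ such that $z$ has a neighbour in $K_i$ but none in~$K_j$. The only vertex outside $K$ with a neighbour in $K$ is $z$. So the edges between $K_i$ and $K_j$ form a perfect matching, as do those between $K_j$ and $K_h$, and $|K_i|=|K_h|$. But the edges between $K_h$ and $K_i$ form a matching that covers $K_h$ and misses the neighbours of $z$ in $K_i$, so $|K_h|<|K_i|$, a contradiction.
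\qed
\end{proof}

We recall the statement to be proved.

\medskip
\noindent
{\bf Theorem~\ref{t-brooks}.}
{\it Suppose that $G$ is connected and is neither complete nor an odd cycle. Let $k\geq\Delta+1$, with $k\geq 4$ if $G$ is a cycle. Then $d_k(\alpha,\gamma)\leq 7n^2$ for every $k$-colouring $\alpha$ that is not frozen and every $\Delta$-colouring $\gamma$.}

\begin{proof}
If $k\geq\Delta+2$ or $G$ is not regular, then some vertex $r$ is free in every colouring, and we apply Lemma~\ref{l-sweep} with $X=\emptyset$ and $S=\{r\}$. So let $G$ be regular and $k=\Delta+1$. The hypotheses then give $\Delta\geq 3$, and so $n\geq 4$. It is enough to reach, by at most $3n^2+2n$ recolourings, a colouring to which Lemma~\ref{l-finish} applies, since $6n^2+3n+2\leq 7n^2$.

\medskip
\textbf{Case 1}: $G$ has no cut vertex.
\smallskip

\noindent
Choose any vertex $v$. As $\alpha$ is not frozen, Lemma~\ref{l-path} lets us change the colour of $v$ by at most $n$ recolourings. Now $v$ is free, so its $\Delta$ neighbours use at most $\Delta-1$ colours, and two of them, $x$ and $y$, are coloured alike. If $G-\{x,y\}$ is connected, then Lemma~\ref{l-finish} applies. Otherwise, let $H$ be the component of $G-\{x,y\}$ that contains $v$, and let $H'$ be another component.

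As $\Delta\geq 3$, the graph $H-v$ is not empty. As $v$ is not a cut vertex, some vertex $t$ of $H-v$ is adjacent to $x$ or $y$, say to $y$. As $x$ is not a cut vertex, $y$ also has a neighbour $u$ in $H'$.

The graph $G-\{t,u\}$ is connected. Indeed, one of its components contains the path $xvy$. Any other component would lie within a single component of $G-\{x,y\}$. It would therefore be adjacent to only one of $t$ and $u$, which would be a cut vertex.

It remains to colour $t$ and $u$ alike. The colour of $u$ is not the common colour of $x$ and $y$, and these are the only possible neighbours of $t$ outside $H$. So we can define a $(\Delta+1)$-colouring $\beta$ by keeping the current colours outside $H$, giving $t$ the colour of $u$, and colouring the rest of $H$ greedily. By Lemma~\ref{l-sweep} with $X=\{x,y\}$ and $S=\{v\}$, we reach $\beta$ by at most $3n^2$ recolourings. Now Lemma~\ref{l-finish} applies to the neighbours $t$ and $u$ of $y$.

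\medskip
\textbf{Case 2}: $G$ has a cut vertex.
\smallskip

\noindent
Choose a cut vertex $z$ and a component of $G-z$ whose vertex set $K$ is as small as possible. Let $A=V\setminus(K\cup\{z\})$, and let $a\in K$ and $b\in A$ be neighbours of~$z$. The graph $G-a$ is connected, since a component of it not containing $z$ would lie within $K\setminus\{a\}$, contrary to the choice of $K$. So every vertex of $K\setminus\{a\}$ is joined to $z$ by a path that avoids $a$. Such a path stays in $K\cup\{z\}$, so it also avoids~$b$. Hence every component of $G-\{a,b\}$ not containing $z$ lies within $A$.

By Lemma~\ref{l-cut}, we may apply Lemma~\ref{l-sweep} with $X=\emptyset$, $r=z$, $S=K\cup\{z\}$ and $\beta=\gamma$. After at most $3n^2$ recolourings, the colouring agrees with $\gamma$ on $A$. If $z$ now has colour $\Delta+1$, use Lemmas~\ref{l-cut} and~\ref{l-path} to change its colour by at most $n$ recolourings within $K\cup\{z\}$. Then colour $\Delta+1$ does not appear on $A\cup\{z\}$.

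Let $c$ be the current colour of $a$. Recolour with $\Delta+1$ each vertex of $A$ that has colour $c$, so that the colouring agrees with $\gamma_c$ on $A$. As $z$ is adjacent to $a$, colour $c$ now does not appear on $A\cup\{z\}$, and we recolour $b$ with $c$. These last steps take at most $|A|+1\leq n$ recolourings. Now Lemma~\ref{l-finish} applies to the neighbours $a$ and $b$ of $z$.
\qed
\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

Here Brooks' Theorem supplies a common target for the two colourings.

\medskip
\noindent
{\bf Theorem~\ref{t-main}.}
{\it Suppose that $G$ is connected and $\Delta\geq 3$. Then any two $(\Delta+1)$-colourings $\alpha$ and $\beta$ of $G$ that are not frozen satisfy $d_{\Delta+1}(\alpha,\beta)\leq 14n^2$.}

\begin{proof}
Every $(\Delta+1)$-colouring of the complete graph on $\Delta+1$ vertices is frozen, so $G$ is not complete. By Brooks' Theorem, $G$ has a $\Delta$-colouring $\gamma$. By Theorem~\ref{t-brooks}, both $\alpha$ and $\beta$ are within distance $7n^2$ of $\gamma$.
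\qed
\end{proof}

Even this appeal to Brooks' Theorem is only a convenience, as the two cases above give $\gamma$ by Lov\'asz's greedy argument~\cite{Lovasz}. In Case~2, colour each of $G-A$ and $G-K$ greedily in order of non-increasing distance from $z$. This uses at most $\Delta$ colours, and the colours on one side can be permuted to agree at $z$. In Case~1, start from a vertex of degree $\Delta$ and two non-adjacent neighbours of it. The exchange in that case, if needed, gives non-adjacent vertices $t$ and $u$ with a common neighbour $y$ such that $G-\{t,u\}$ is connected. Colour $t$ and $u$ with~$1$, and colour $G-\{t,u\}$ greedily in order of non-increasing distance from $y$ in that graph.

\section{The Proof of Theorem~\ref{t-cycle}}\label{s-cycle}

This section is not needed for Theorems~\ref{t-brooks} and~\ref{t-main}. The argument is a special case of the method of~\cite{CHJ}.

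\medskip
\noindent
{\bf Theorem~\ref{t-cycle}.}
{\it A $3$-colouring of an even cycle is joined to a $2$-colouring in the reconfiguration graph if and only if its weight is $0$. In that case $n^2$ recolourings suffice.}

\begin{proof}
A vertex can be recoloured only if its two neighbours are coloured alike, and then its two arcs have opposite weights both before and after the change. So recolouring preserves weight, and a $2$-colouring has weight $0$.

Conversely, let $\alpha$ have weight $0$. Summing weights along the cycle gives a function $h:V\to\mathbb{Z}$ that is congruent to $\alpha$ modulo $3$ and differs by exactly $1$ on adjacent vertices. While $\max h-\min h\geq 2$, subtract $2$ from $h$ at a vertex where it is largest. Adjacent values still differ by $1$, so modulo $3$ this is a recolouring. It leaves $\min h$ unchanged and reduces $\sum_{v}(h(v)-\min h)$ by $2$, and this sum is initially at most $n^2/2$. So after at most $n^2/4$ recolourings only two colours are in use. If one of them is $3$, replace it by the unused colour with $n/2$ further recolourings.
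\qed
\end{proof}

\end{document}
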